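\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\usc}{u_{\rm sc}}
\begin{document}
\title{Semiclassical Wigner functions in any dimension:\\
all orders and the sharp range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the all-orders phase space WKB scheme of Veble, Robnik and
Romanovski to invariant tori with any number $d$ of degrees of freedom, and
determine how accurately it represents the Wigner function, caustics included.
For a generic analytic torus the series holds to all orders outside a set of
volume $\hbar^{2/3-\epsilon}$. Its leading term is a global approximation in
$L^s$ if and only if $s<4$, with relative error
$\hbar^{(4-s)/(6s)-\epsilon}$. Both exponents are optimal up to $\epsilon$.
At $s=4$ and for $d\ge2$ we find
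$\int W^4\sim K(2\pi\hbar)^{-2d}\ln^2\hbar$, with an explicit $K>0$.
We also identify the condition that selects the physical solutions of the
leading order equation. For $d=2$ a WKB component can occur only on orbits
whose Lyapunov exponents vanish.
\end{abstract}

\section{Introduction}

The Wigner function (WF) of an eigenstate allows a direct comparison of that
state with the classical motion. For a regular state it condenses weakly on an
invariant torus as $\hbar\to0$ (Berry 1977a, Robnik 1998). It also oscillates
at the midpoints of the chords of the torus, and a description that is
accurate in norm has to reproduce these oscillations.

Berry (1977a) found their leading term for one degree of freedom, and Ozorio de
Almeida and Hannay (1982) did so for two. Veble, Robnik and Romanovski (2002),
hereafter VRR, generated all orders directly in phase space. Their scheme is
formal and one-dimensional. They left its extension open, because in more
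dimensions the leading equation has infinitely many solutions, and they
expected that it could work only for regular states. Later expansions concern
one-dimensional states (Tosiek et al 2016), energy levels (Cargo et al 2005),
or sums over states (Hanin and Zelditch 2022, Wu et al 2026).

Chord expansions diverge on the Wigner caustic. The usual remedy is local: one
classifies the singularity and uses its canonical integral (Duistermaat 1974,
Berry 1977a, Domitrz et al 2013, Domitrz and Rios 2014). In many dimensions no
finite classification exists, and the torus itself is a highly degenerate part
of the caustic. We know of no earlier global error estimate for general tori,
even for the leading term.

Here we construct the scheme in any dimension (theorem 1) and find its range
of validity without classifying the singularities. The main result is
theorem 3. For a generic analytic torus the full series is uniformly
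asymptotic outside a set of volume $\hbar^{2/3-\epsilon}$, and its leading
term $W_{\rm sc}$ satisfies
\[
c\,\hbar^{\frac{4-s}{6s}}\ \le\
\frac{\|W-W_{\rm sc}\|_{L^s(\R^{2d})}}{\|W\|_{L^s(\R^{2d})}}\ \le\
c_\epsilon\,\hbar^{\frac{4-s}{6s}-\epsilon},\qquad 1\le s<4 .
\]
The proof uses an asymptotic formula for the fourth moment of $W$ (theorem 2).
A fold caustic is known to give one logarithm in such a moment (Berry 1977b).
We show that the short chords give a second one. Finally, theorem 4 addresses
the two closing remarks of VRR for arbitrary eigenstates.

\section{The Wigner-Weyl formalism for invariant tori}

Let $x=(q,p)\in\R^{2d}$. The WF of a normalized state, and a convenient
rescaling of it, are
\begin{equation}
W(x)=\frac1{(\pi\hbar)^d}\int\psi(q+y)\bar\psi(q-y)e^{-2ip\cdot y/\hbar}dy,
\qquad u=(2\pi\hbar)^{d/2}W .
\end{equation}
Then $\|u\|_2=1$, where $\|\cdot\|_s$ is the $L^s$ norm. Both functions are
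covariant under linear canonical transformations. The sign $\lesssim$ hides a
constant independent of small $\hbar$, and \emph{negligible} means
$O(\hbar^\infty)$.

Let $\hat H$ be the Weyl quantization of a smooth real function $H$ whose
derivatives are all bounded by multiples of one polynomial. Let
$\Lambda\subset\{H=E_0\}$ be the image of a real analytic Lagrangian embedding
$z:\T^d\to\R^{2d}$, $\T=\R/2\pi\mathbb Z$, on which the motion is
$\dot\theta=\omega$. Denote its actions by $I$ and its Maslov indices by $m$.

A \emph{torus state} is a normalized Lagrangian state on $\Lambda$ with the
invariant density. This means that $\psi$ is negligible away from $\Lambda$,
and that for a phase space cutoff $\chi$ around a small piece $p=\nabla S(q)$
of $\Lambda$, in any linear canonical coordinates,
\begin{equation}\label{loc}
\hat\chi\psi\sim e^{iS/\hbar}\sum_{k\ge0}\hbar^k\psi_k(q),\qquad
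|\psi_0|^2dq=\chi^2\,d\theta/(2\pi)^d .
\end{equation}
The $\psi_k$ have compact support and uniformly bounded derivatives, and
negligible remainders are understood in the Schwartz topology. We use two known
sources of such states.

\begin{itemize}
\item[(A)] Let $\omega$ be Diophantine. For each $\nu\in\R^d$ the equation
$\hat H\psi=E\psi$ has a formal solution (\ref{loc}) on the universal cover of
$\Lambda$, in which $\psi_0$ carries the phase $e^{i\nu\cdot\theta}$, the
ratios $\psi_k/\psi_0$ are periodic, and $E\sim\sum\hbar^kE_k(\nu)$. If $\nu$
stays bounded and
\begin{equation}\label{ebk}
I/\hbar+\nu-m/4\in\mathbb Z^d,
\end{equation}
it defines a torus state with $(\hat H-E)\psi=O(\hbar^\infty)$ (Duistermaat
1974, Colin de Verdi\`ere 1977, Maslov and Fedoriuk 1981).

\item[(B)] Let $\hat H$ be one of $d$ commuting operators of the above kind,
whose sum of squares is elliptic and confining, and let $\Lambda$ be a regular
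level set of their symbols. Then (A) holds for all of them at once, for any
$\omega$. The \emph{exact} joint eigenstates with eigenvalues within $O(\hbar)$
of this level are torus states (Charbonnel 1988, V\~u Ng\d{o}c 2000). This
includes one-dimensional wells.
\end{itemize}

A chord is a pair $\Theta=(\theta_+,\theta_-)\in\T^{2d}$, with ends
$z_\pm=z(\theta_\pm)$. We put
\begin{equation}
X(\Theta)=\tfrac12(z_++z_-),\qquad
D(\Theta)=\det\big(\partial_\theta z(\theta_+),\partial_\theta z(\theta_-)\big),
\end{equation}
so that $dX=4^{-d}|D|\,d\Theta$. The Wigner caustic is $X(\{D=0\})$. Let $Z(x)$
be the set of chords with $X=x$ and $D\ne0$.

Any two small pieces of $\Lambda$ are graphs $p=\nabla S_\pm(q)$ in common
linear canonical coordinates. After a partition of unity, and up to a
negligible Schwartz function, $u$ is therefore a finite sum of terms
\begin{equation}\label{ua}
\begin{split}
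u_a(x)&=\Big(\frac2{\pi\hbar}\Big)^{d/2}\int a(q,y)\,
e^{i[\phi(q,y)-2p\cdot y]/\hbar}dy,\\
\phi&=S_+(q+y)-S_-(q-y),
\end{split}
\end{equation}
with $a\sim\sum\hbar^ka_k$ of small support. Here $(q,y)$ is a chart on
$\T^{2d}$, in which $X=(q,\frac12\nabla_y\phi)$ and $D$ is a nonvanishing
multiple of the determinant of
\begin{equation}
M=\partial_y^2\phi=S_+''(q+y)-S_-''(q-y).
\end{equation}
Plancherel's formula gives $\|u_a\|_2=2^{d/2}\|a\|_2$. Outside a fixed ball
$u_a$ is negligible and decays rapidly.

\section{Geometry of the chords}

In a chart that meets the diagonal $\theta_+=\theta_-$ we take $S_\pm=S$. With
$y=r\alpha$, $|\alpha|=1$, we have
\begin{equation}\label{Mred}
M=r\mathcal M,\qquad
\mathcal M(q,r,\alpha)=\int_{-1}^1S'''(q+\xi r\alpha)(\alpha,\cdot,\cdot)\,d\xi .
\end{equation}
The cubic form $S'''$ is a tensor on $\Lambda$. In the angle variables it is
\begin{equation}
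(C_\theta)_{ijk}=\partial_iq\cdot\partial_j\partial_kp
-\partial_ip\cdot\partial_j\partial_kq .
\end{equation}

We first check that $D$ never vanishes identically. Let $z_0$ be a point of
$\Lambda$ farthest from the origin. On $\Lambda$ the linear function
$z_0\cdot z$ has a nondegenerate maximum at $z_0$. In a chart this function has
the form $k\cdot q+v\cdot\nabla S(q)$, and so
\begin{equation}\label{defin}
S'''(v,\cdot,\cdot)\ \mbox{is negative definite at }z_0 .
\end{equation}
By (\ref{Mred}), short chords in the direction $v$ have $D\ne0$.

By the Weierstrass preparation theorem $D$ is then locally a nonvanishing
factor times a monic polynomial in one variable. Hence for \emph{every} analytic
torus there is $0<\kappa\le1$ with
\begin{equation}\label{sub}
{\rm vol}\{|D|\le t\}\lesssim t^\kappa .
\end{equation}
The fibres of an analytic map on a compact manifold have a bounded number of
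components (Bierstone and Milman 1988). Thus $Z(x)$ has bounded cardinality,
and for $G\ge0$, $s\ge1$,
\begin{equation}\label{area}
\int\Big(\sum_{Z(x)}G\Big)^sdx\lesssim\int G^s|D|\,d\Theta .
\end{equation}

Call a family of symmetric matrices \emph{transverse} if at each parameter
value its first derivatives, restricted to the kernel, span all quadratic forms
on the kernel. This is transversality to the manifolds of matrices of fixed
rank. We call $\Lambda$ \emph{generic} if
\begin{itemize}
\item[(G1)] $M(q,y)$ is transverse wherever $z_+\ne z_-$, and
\item[(G2)] $C_\theta(\alpha,\cdot,\cdot)$ is transverse on
$\T^d\times S^{d-1}$.
\end{itemize}
The first condition does not depend on the chart, because $\ker M$ is the
intersection of the tangent planes at $z_\pm$ and the derivatives of $M$ are
given by the cubic forms there. For $d=1$ the conditions say that inflections
are simple and that no two have parallel tangents. Every curve of positive
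curvature is generic.

To justify the name, cover $\T^{2d}$ by finitely many compact charts. Use the
family $\mathcal M$, which is even in $r$, in those that meet the diagonal, and
$M$ in the others. Genericity is the transversality of these families, so it is
an open condition on $z$ in $C^3$. Now move $\Lambda$ by the time-one flow of a
small polynomial Hamiltonian $f$ of degree at most five. To first order $S$
changes by $-f(q,\nabla S)$. A cubic $f(q)$ changes $\mathcal M$ by
$-2f'''(\alpha,\cdot,\cdot)$, which is an arbitrary symmetric matrix. Off the
diagonal we obtain an arbitrary change of $M$ from $f=Q(q-q_+)\,l^3$, with $Q$ a
quadratic form and $l$ affine, $l(z_+)=1$, $l(z_-)=0$. With $f$ included among
the parameters, all the families are therefore submersions. By Thom's
parametric transversality theorem the moved torus is generic for almost every
small $f$.

For a generic torus, \emph{(\ref{sub}) holds with every $\kappa<1$}. Indeed,
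near a point with a $k$-dimensional kernel, the determinant of a transverse
family is a nonvanishing multiple of the determinant of its $k\times k$ Schur
complement. The independent entries of this complement can be used as
coordinates. Integrating over its diagonal entries one at a time, with
$\int_{-1}^1|A\xi+B|^{-\kappa}d\xi\lesssim|A|^{-\kappa}$, shows that
$|\det|^{-\kappa}$ is locally integrable. Near the diagonal we apply this to
$\mathcal M$ in the variables $(q,\alpha)$, uniformly for small $r$. The
remaining factor $r^{d-1-\kappa d}$ is integrable. Thus
$\int|D|^{-\kappa}d\Theta<\infty$, which implies (\ref{sub}).

\section{WKB expansion of Wigner functions}

In terms of the Moyal product the eigenvalue problem is the pair of equations
$H\star u=Eu$ and $u\star H=Eu$ (Curtright et al 1998). We label them by $+$ and
$-$. Following VRR we insert $fe^{i\sigma/\hbar}$ and expand about the
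stationary points
\begin{equation}\label{ends}
z_\pm=x\mp\tfrac12J\nabla\sigma(x),\qquad J(q,p)=(p,-q).
\end{equation}
The left-hand sides become $e^{i\sigma/\hbar}$ times
\begin{equation}\label{star}
\sum_\beta\frac{\partial^\beta H(z_\pm)}{\beta!}
\Big(\pm\frac{i\hbar}2J\nabla_\xi\Big)^\beta
\Big[f(x+\xi)e^{i\tilde\sigma/\hbar}\Big]_{\xi=0}
=\sum_{k\ge0}\hbar^kL_k^\pm f,
\end{equation}
where $\tilde\sigma=\sigma(x+\xi)-\sigma(x)-\xi\cdot\nabla\sigma(x)$. Only
multi-indices with $|\beta|\le2k$ contribute to $L_k^\pm$. The first two
operators are
\[
L_0^\pm=H(z_\pm),\qquad
L_1^\pm=\mp i\big(v_\pm\cdot\nabla+\tfrac12{\rm div}\,v_\pm\big),\qquad
v_\pm=\tfrac12J\nabla H(z_\pm).
\]

Where $D\ne0$ we use $\Theta$ as a coordinate in place of $x$. The equations
$H(z_\pm)=E_0$ are solved by the chord area
\[
\sigma=\int_{z_-}^{z_+}p\cdot dq-\tfrac12(p_++p_-)\cdot(q_+-q_-),
\]
with the integral taken on $\Lambda$. For this phase (\ref{ends}) gives the ends
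of the chord, and $v_\pm\cdot\nabla=\omega\cdot\partial_{\theta_\pm}$. The next
order is solved by $E_1=\omega\cdot\nu$ and
\begin{equation}\label{w}
w=A_0e^{i\sigma/\hbar},\qquad
A_0=\pi^{-d}|D|^{-1/2}e^{i\nu\cdot(\theta_+-\theta_-)+i\eta}.
\end{equation}
Here $\eta$ is the locally constant Maslov phase. In a chart it is
$\frac\pi4{\rm sgn}\,M$ plus the difference of the Maslov phases of the two
ends. Put $\mathcal L_k^\pm=A_0^{-1}L_k^\pm A_0$. The series
$w\sum\hbar^nb_n$, with $b_0=1$, solves both equations if and only if
\begin{equation}\label{rec}
\pm i\,\omega\cdot\partial_{\theta_\pm}b_n
=\sum_{k=2}^{n+1}(\mathcal L_k^\pm-E_k)\,b_{n+1-k},\qquad n\ge1 .
\end{equation}

For $d>1$ these equations fix only two of the $2d$ derivatives of $b_n$. We
supplement them by requiring $b_n$ to be \emph{admissible}, that is, of the form
$P/D^l$ with $P$ smooth on $\T^{2d}$ and $l$ an integer.

To see that this suffices, compare two solutions that agree in
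$b_0,\dots,b_{n-1}$ and $E_0,\dots,E_n$. The difference $P/D^l$ of their $b_n$
has constant derivatives along $\omega\cdot\partial_{\theta_\pm}$, proportional
to the difference of their $E_{n+1}$. Choose $\lambda$ such that the components
of $(\omega,\lambda\omega)$ are rationally independent. Follow the line
$\Theta_0+\tau(\omega,\lambda\omega)$, where $D(\Theta_0)\ne0$. On this line $D$
has isolated zeros of finite order, and between them $P=(c_j+c\tau)D^l$.
Smoothness of $P$ forces all $c_j$ to be equal. The line returns close to
$\Theta_0$ at arbitrarily large times, so $c=0$. It is dense, so $P/D^l$ is
constant. The two values of $E_{n+1}$ therefore agree, and a constant factor
$1+{\rm const}\,\hbar^n$ makes the $b_n$ agree. In case (B) we use (\ref{rec})
for all $d$ operators, and any dense line will do.

For existence we apply stationary phase to (\ref{ua}). A nondegenerate
stationary point $y_*$ contributes the series (H\"ormander 1983, theorem 7.7.5)
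\begin{equation}\label{sp}
\begin{split}
&2^d|\det M|^{-1/2}e^{i\sigma/\hbar+i\pi\,{\rm sgn}M/4}\sum_n\hbar^nT_na,\\
&T_na=\sum_{k-j=n,\ 2k\ge3j}\frac{i^{k+j}}{2^kk!\,j!}
(\nabla_y\cdot M^{-1}\nabla_y)^k(R^ja)(y_*).
\end{split}
\end{equation}
Here $M$ is evaluated at $y_*$, and $R$ is the remainder after the quadratic
Taylor polynomial of the phase. Take for $a$ the amplitude that comes from the
formal solution in (A) or (B), with cutoffs equal to one near $z_\pm$. The
resulting series describes its WF microlocally at $(x,\nabla\sigma)$, so it is
independent of the chart and solves both equations. Its leading term is $w$,
and $b_n=a_0^{-1}\sum_kT_ka_{n-k}$ is periodic. Since $k\le3n$ in (\ref{sp}),
$D^{3n}b_n$ is smooth.

Finally, taking $\theta_\pm$ around the $j$th cycle multiplies $w$ by
$\exp[\pm2\pi i(I_j/\hbar+\nu_j-m_j/4)]$. We have obtained the following.

\begin{theorem}
In case (A) or (B), for each $\nu$ there is exactly one sequence
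$E_2,E_3,\dots$ for which (\ref{rec}) has an admissible solution. The solution
is unique up to a constant series factor, and $D^{3n}b_n$ is smooth. The series
$w\sum\hbar^nb_n$ is single-valued if and only if (\ref{ebk}) holds.
\end{theorem}

Wavefunctions entered only the existence proof. The recursion itself determines
the energies and the WF in phase space. We fix the constant factor by the
normalization of the state, and write the leading chord formula as
\begin{equation}
\usc(x)=(2\pi\hbar)^{d/2}W_{\rm sc}(x)=\sum_{Z(x)}w .
\end{equation}

\section{The fourth moment}

In this section $\Lambda$ is generic and $\ell=\ln(1/\hbar)$. We compute
$\|u\|_4$, which will control $u$ on the caustic. Write out $|u_a|^4$ from
(\ref{ua}), integrate over $p$, and call the four integration points
$y_1\pm y_2\pm y_3$. This gives
\begin{equation}\label{four}
\begin{split}
\|u_a\|_4^4&=\Big(\frac{16}{\pi\hbar}\Big)^d\int g\,e^{i\Phi/\hbar}
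\,dq\,dy_1dy_2dy_3,\\
\Phi&=\sum_{e_2,e_3=\pm1}e_2e_3\,\phi(q,y_1+e_2y_2+e_3y_3).
\end{split}
\end{equation}
Here $g$ is the product of the four amplitudes, conjugated when $e_2e_3=-1$.
For the whole state this integral is the eighth power of the uniformity norm
$U^3$ of Gowers (1998), up to a factor.

Put $y_k=r_k\alpha_k$ with $|\alpha_k|=1$. By Taylor's formula
$\Phi=\hbar\tau F(r,\zeta)$ with $F$ smooth. If $a$ is supported off the
diagonal, we take
\[
\tau=r_2r_3/\hbar,\qquad \zeta=(q,y_1,\alpha_2,\alpha_3),\qquad
F_0=4\,\alpha_2\cdot M(q,y_1)\alpha_3,
\]
where $F_0=F|_{r=0}$. In a diagonal chart $\Phi$ is a third difference of $S$,
and we take
\[
\tau=r_1r_2r_3/\hbar,\qquad \zeta=(q,\alpha_1,\alpha_2,\alpha_3),\qquad
F_0=8\,S'''(q)(\alpha_1,\alpha_2,\alpha_3).
\]

In both cases $F_0=\alpha_2\cdot Q\alpha_3$, with $Q$ a transverse family. We
claim that $F_0$ and $\nabla_\zeta F_0$ never vanish together. If $F_0$ and its
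derivatives along the spheres of $\alpha_2$ and $\alpha_3$ vanish, then
$\alpha_2,\alpha_3\in\ker Q$. Some symmetric form on the kernel is nonzero on
this pair, and by transversality it is a derivative of $Q$. This proves the
claim.

For $a$ of sufficiently small support we may therefore define
\[
\mathcal V=\frac{F^\sharp\,r_3\partial_{r_3}+\nabla_\zeta F\cdot\nabla_\zeta}
{(F^\sharp)^2+|\nabla_\zeta F|^2},\qquad F^\sharp=F+r_3\partial_{r_3}F .
\]
This smooth vector field is tangent to the faces $r_k=0$. It satisfies
$\mathcal V\tau=O(\tau)$ and $(1+\mathcal V)e^{i\tau F}=(1+i\tau)e^{i\tau F}$.
Integrating by parts $n$ times replaces $g$ by a function $g_n(r,\zeta,\tau)$
which, with its $r$ derivatives, is $O((1+\tau)^{-n})$. We fix $n>d+2$. Off the
diagonal we obtain
\begin{equation}\label{off}
\|u_a\|_4^4\lesssim\int_{[0,1]^2}\frac{\tau^d}{(1+\tau)^n}
\frac{dr_2dr_3}{r_2r_3}\lesssim\ell .
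\end{equation}
In a diagonal chart
\[
\|u_a\|_4^4=\Big(\frac{16}\pi\Big)^d\int d\zeta\int_{[0,1]^3}
e^{i\tau F}g_n\,\tau^d\,\frac{dr_1dr_2dr_3}{r_1r_2r_3}.
\]
Setting $r=0$ in $F$ and $g_n$ at fixed $\tau$ changes the integrand by
$O(|r|\tau^d(1+\tau)^{1-n})$, and hence the integral by $O(\ell)$. The image of
the measure $\prod dr_k/r_k$ on the $\tau$ axis is
$\frac12\ln^2(\hbar\tau)\,d\tau/\tau$, for $\tau<1/\hbar$. We keep the $\ell^2$
term and undo the integrations by parts, in which $r_3\partial_{r_3}$ now acts
as $\tau\partial_\tau$. The result is
\[
\|u_a\|_4^4=\Big(\frac{16}\pi\Big)^d\frac{\ell^2}2
\int d\zeta\int_0^\infty|a_0(q,0)|^4e^{i\tau F_0}\tau^{d-1}d\tau+O(\ell),
\]
with the integral understood as an oscillatory one. Integration over the vector
$\tau\alpha_3$ gives
\begin{equation}\label{diag}
\|u_a\|_4^4=\frac{4^d\ell^2}2\int|a_0(q,0)|^4\,
\delta\big(S'''(q)(\alpha_1,\alpha_2,\cdot)\big)\,dq\,d\alpha_1d\alpha_2+O(\ell).
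\end{equation}
By the claim, zero is a regular value of the argument of this $d$-dimensional
delta function. The delta function is thus a smooth positive measure on the
zero set.

To assemble the pieces, choose cutoffs $\chi_j(x)$ of small support with
$\sum\chi_j^4=1$ on a large ball. Multiplication of $u_a$ by $\chi_j$ is the
action of $\chi_j(q,-\frac{i\hbar}2\nabla_y)$ on $ae^{i\phi/\hbar}$. Up to a
negligible term it replaces $a$ by $\chi_j(X)a+O(\hbar)$, with support in that
of both factors. For each $j$ choose the partition of $\psi$ so that one cutoff
equals one near $\Lambda\cap{\rm supp}\,\chi_j$. Then $\chi_ju$ consists of at
most one diagonal piece and of finitely many pieces supported off the diagonal.
In the diagonal piece $|a_0(q,0)|\,dq=\chi_j\,d\theta/(2\pi)^d$. By (\ref{off}),
(\ref{diag}) and the triangle inequality, the other pieces change
$\|\chi_ju\|_4^4$ by $O(\ell^{7/4})$.

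It remains to pass to the angles. Let $P=\partial q/\partial\theta$. Replacing
$S'''$ by $C_\theta$ divides the integral over the two spheres by $|\det P|^3$.
One factor comes from the delta function, and one from each sphere, since the
integrand is homogeneous of degree $-d$ in each $\alpha_k$. We also have
$|a_0|^4dq=\chi_j^4(2\pi)^{-4d}|\det P|^{-3}d\theta$, and we can sum over $j$.

For $d\ge2$ the zero set is not empty. With $v$ as in (\ref{defin}) and
$\alpha$ independent of $v$, the matrix $S'''(\alpha-\lambda v,\cdot,\cdot)$ is
singular for some real $\lambda$. This completes the proof of the next result.

\begin{theorem}
For a torus state on a generic torus,
\[
\int W^4dx=(2\pi\hbar)^{-2d}\big[K\ell^2+O(\ell^{7/4})\big],
\]
\[
K=\frac1{2(4\pi^4)^d}\int_{\T^d}\int_{S^{d-1}}\int_{S^{d-1}}
\delta\big(C_\theta(\alpha_1,\alpha_2,\cdot)\big)\,d\alpha_1d\alpha_2\,d\theta .
\]
The constant $K$ is finite. It is positive for all $d\ge2$, and for $d=1$ it is
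positive exactly when the curve has an inflection.
\end{theorem}

\section{Range of validity of the expansion}

Fix $0<\delta<1/3$ and put
\[
t=\hbar^{1/3-\delta},\qquad \Omega=t^3/\hbar=\hbar^{-3\delta}.
\]
We shall see that chords with $|D|\gg t$ obey the full series, and that the
others affect only a small set. Until stated otherwise, $\Lambda$ is any
analytic torus.

\subsection{Stationary phase on the scale $t$}

Consider $\int ae^{if/\hbar}dy$ with $f=\phi(q,y)-2p\cdot y$. Assume that $a$ is
supported in $|y-y_0|\le t$ and that $|\partial^\beta a|\lesssim t^{-|\beta|}$.
Let $M_0=f''(y_0)$, let $\mathbb B$ be the closed unit ball, and put
\begin{equation}
\mathcal E=2tM_0\mathbb B+K_1t^2\mathbb B ,
\end{equation}
with $K_1$ a large constant.

\emph{If $\nabla f(y_0)\notin\mathcal E$, the integral is negligible.} Since
$\mathcal E$ is convex, there is a unit vector $e$ with
$e\cdot\nabla f(y_0)\ge2t|M_0e|+K_1t^2$. On the support of $a$ the function
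$h=e\cdot\nabla f$ then satisfies $h\ge t|M_0e|+t^2$ and
$|\partial^\beta h|\lesssim ht^{-|\beta|}$. Each integration by parts along $e$
gains a factor $\hbar/(th)\le\Omega^{-1}$.

\emph{If $|\det M_0|\ge K_2t$, with $K_2$ large, the series (\ref{sp}) is valid.}
More precisely, $\hbar^nT_na=O(\Omega^{-n})$, and the error is smaller than any
given power of $\hbar$ if enough terms are kept. The series is zero if there is
no stationary point in the support of $a$.

To prove this we may assume $\nabla f(y_0)\in\mathcal E$. We have
$\|M_0^{-1}\|\lesssim(K_2t)^{-1}$. Hence $\mathcal E\subset3tM_0\mathbb B$, and
$\|M_0^{-1}f''-1\|\le1/4$ for $|y-y_0|\le10t$. The contraction
$y\mapsto y-M_0^{-1}\nabla f$ gives a unique stationary point within $4t$ of
$y_0$. Take it as the origin and let $M=f''(0)$. The operator
\[
\frac\hbar i\,\frac{(M^{-1}y)\cdot\nabla}{y\cdot M^{-1}\nabla f}
\]
reproduces $e^{if/\hbar}$. For $|y|\le5t$ its denominator is at least
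$|y|^2/2$, and the derivatives of order $k$ of the denominator are
$O(|y|^{2-k})$. Each integration by parts gains $\hbar/(t|y|^2)$. This is at
most $\Omega^{-1/5}$ for $|y|\ge\rho=t\Omega^{-2/5}$, so we may insert a smooth
cutoff to $|y|\le2\rho$.

In this region $ae^{iR/\hbar}$ has bounded derivatives in the variable
$\hbar^{-1/3}y$, and that variable is $O(\Omega^{-1/15})$. We may thus replace
$ae^{iR/\hbar}$ by a Taylor polynomial, with an error of any prescribed order.
The same integration by parts, now with $R=0$, removes the cutoff. The resulting
Fresnel integrals are the terms of (\ref{sp}). Each has $k$ factors $M^{-1}$ and
at most $2k-3j$ derivatives on $a$, so its size is
$O(\hbar^nt^{-3(k-j)})=O(\Omega^{-n})$, as asserted.

\subsection{Upper bounds}

Split each amplitude in (\ref{ua}) by a partition of unity in $(q,y)$,
subordinate to balls of radius $t$ with bounded overlap. Call a ball good if
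$|\det M|\ge K_2t$ throughout it, and bad otherwise. Write $u=u'+u''$
accordingly, up to a negligible term. For some $K_3\ge1$ we have $|D|\ge t/K_3$
on good balls and $|D|\le K_3t$ on bad ones. There are $O(t^{-2d})$ balls, so
negligible errors remain negligible after summation.

On good balls we use (\ref{sp}), which is linear in $a$. A chord with
$|D|>K_3t$ contributes to $u'$ the full series $w\sum\hbar^nb_n$, where
$|b_n|\lesssim|D|^{-3n}$. A chord with $t/K_3\le|D|\le K_3t$ contributes
$O(|w|)$, and the others contribute nothing. Therefore
\[
|u'-\usc|\lesssim\sum_{Z(x)}|D|^{-1/2}\min(1,t/|D|)^3+O(\hbar^\infty).
\]
We apply (\ref{area}) and then (\ref{sub}) on dyadic ranges of $|D|$. This gives
\begin{equation}\label{good}
\|u'-\usc\|_s\lesssim t^{(1+\kappa)/s-1/2},\qquad 1\le s<2+2\kappa .
\end{equation}

Next consider a bad ball with centre $(q_0,y_0)$. Its contribution is
negligible unless $|q-q_0|\le t$ and $2p\in\nabla_y\phi(q,y_0)+\mathcal E$. If
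$\lambda_i$ are the eigenvalues of $M(q,y_0)$, then
\[
{\rm vol}\,\mathcal E\lesssim t^d\prod_i(|\lambda_i|+t)
\lesssim t^d(|\det M|+t)\lesssim t^{d+1}.
\]
Each bad ball thus affects a volume $O(t^{2d+1})$, and by (\ref{sub}) there are
$O(t^{\kappa-2d})$ bad balls. Let $Y$ be the union of the affected sets and of
$X(\{|D|\le K_3t\})$. The latter has volume $O(t^{1+\kappa})$ by (\ref{sub}) and
the area formula. So ${\rm vol}\,Y\lesssim t^{1+\kappa}$, and $u''$ is
negligible outside $Y$.

Plancherel's formula and (\ref{sub}) give $\|u''\|_2\lesssim t^{\kappa/2}$.
H\"older's inequality on $Y$ then yields
\begin{equation}\label{bad}
\|u''\|_s\lesssim t^{(1+\kappa)/s-1/2},\qquad 1\le s\le2 .
\end{equation}

Now let $\Lambda$ be generic, and take any $\kappa<1$. By (\ref{area}),
\[
\|u'\|_4^4\lesssim1+\int_{|D|\ge t/K_3}|D|^{-1}d\Theta\lesssim t^{\kappa-1}.
\]
Theorem 2 gives $\|u\|_4^4\lesssim\ell^2$. Hence (\ref{bad}) also holds for
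$s=4$, and by interpolation for all $1\le s\le4$.

\subsection{Lower bounds}

Let $\Lambda$ still be generic. We look for a region without chords in which
$u$ is large. A \emph{fold} is a chord at which $\ker M$ is spanned by one
vector $v$, with $\partial_y^3\phi(v,v,v)\ne0$.

The other points of $\{D=0\}$ have an image of zero $(2d-1)$-dimensional
measure. Off the diagonal, the points of corank at least two have codimension at
least three by (G1). Those of corank one form a smooth hypersurface, on which
$X$ is an immersion exactly at the folds, and the area formula applies. The
diagonal has dimension at most $2d-2$ if $d\ge2$. For $d=1$ all but finitely
many of its points are folds.

The compact set $X(\T^{2d})$ has interior points. Its boundary therefore has
positive $(2d-1)$-dimensional measure, and all chords over the boundary have
$D=0$. We can thus choose a boundary point $x_0$ whose chords are all folds.
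They are isolated in the fibre, and so finite in number. The images of the folds
are covered by countably many analytic hypersurfaces, and the points where two
of these meet with different germs form a null set. We may therefore assume
that all fold images through $x_0$ coincide near $x_0$. Their chord centres lie
on the same side, because $x_0$ is a boundary point.

The Airy asymptotics at a fold (H\"ormander 1983, theorems 7.7.6 and 7.7.18)
now gives, near $x_0$ and within $O(\hbar^{2/3})$ of the caustic,
\[
u=\hbar^{-1/6}\sum_jg_j(x)\,e^{i\sigma_j(x)/\hbar}
{\rm Ai}\big(\hbar^{-2/3}\xi_j(x)\big)+O(\hbar^{1/6}).
\]
Here $|g_j|\gtrsim1$, and the $\xi_j$ are defining functions of the caustic,
positive on the side without chords. The vectors $\nabla\sigma_j(x_0)$ are
distinct, since they determine the chords by (\ref{ends}).

Integrate this formula against
$\chi(x)\chi_0(\hbar^{-2/3}\xi_1)e^{-i\sigma_1/\hbar}$, where $\chi$ and
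$\chi_0$ are nonnegative bump functions supported near $x_0$ and in $(0,1)$.
The terms with $j\ne1$ are negligible, as each integration by parts gains
$\hbar^{1/3}$. The term $j=1$ has modulus $\gtrsim\hbar^{2/3-1/6}$. Since also
$|u|\lesssim\hbar^{-1/6}$ in this layer, we conclude that
\begin{equation}\label{layer}
|u|\gtrsim\hbar^{-1/6}\ \mbox{on a set of volume}\gtrsim\hbar^{2/3}
\mbox{ that contains no chord centre.}
\end{equation}

Collecting (\ref{good}), (\ref{bad}) and (\ref{layer}), and taking $\delta$ and
$1-\kappa$ small in the generic case, we arrive at the main result.

\begin{theorem}
Let $\psi$ be a torus state on an analytic torus in any dimension. Let $\kappa$
satisfy (\ref{sub}), and let $t=\hbar^{1/3-\delta}$ with $0<\delta<1/3$.
\begin{itemize}
\item[(a)] There is a set $Y$ of volume $O(t^{1+\kappa})$, outside which all
chords have $|D|\ge t$ and, uniformly, for every $n\ge1$,
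\[
\Big|u(x)-\sum_{Z(x)}w\sum_{k<n}\hbar^kb_k\Big|\lesssim
\sum_{Z(x)}|w|\Big(\frac\hbar{|D|^3}\Big)^n+O(\hbar^\infty).
\]
\item[(b)] For $1\le s\le2$ we have
$\|u-\usc\|_s\lesssim t^{(1+\kappa)/s-1/2}$.
\item[(c)] Let $\Lambda$ be generic and $\epsilon>0$. For small $\delta$ the set
in (a) has volume $O(\hbar^{2/3-\epsilon})$, and no set of volume
$o(\hbar^{2/3})$ can replace it. Moreover
\[
\hbar^{\frac{4-s}{6s}}\lesssim\|u-\usc\|_s\lesssim
\hbar^{\frac{4-s}{6s}-\epsilon},\qquad 1\le s<4 .
\]
The lower bound also holds for $s\ge4$. Thus $\|u-\usc\|_s\to0$ if and only if
$s<4$.
\end{itemize}
\end{theorem}

These are also relative errors. Indeed $|\usc|\le G=\sum_{Z(x)}|w|$, and $G$ is
independent of $\hbar$ and lies in $L^s$ for $1\le s<2+2\kappa$. By (b),
\[
1-o(1)=\|\usc\|_2^2\le\int_{G>T}G^2dx+T\|\usc\|_1
\]
for every $T$. Hence $\|\usc\|_1\gtrsim1$, and as $\usc$ has bounded support,
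$\|u\|_s$ stays between positive constants in the ranges of (b) and (c). In
particular, the negative part of $W$ has integral of exact order $\hbar^{-d/2}$
for every analytic torus.

Some hypothesis is needed to reach $s=4$. Off the caustic, $u^2$ converges
weakly to $\sum_{Z(x)}|w|^2$, because distinct chords have distinct
$\nabla\sigma$. For $s\ge2$ it follows that
$\liminf\|u\|_s^s\gtrsim\int|D|^{1-s/2}d\Theta$. For $H=p^2+q^4$, which violates
(G2), we have $|D|\lesssim(|q_+|+|q_-|)^3$ near a flat point. There $\|u\|_s$
diverges already at $s=10/3$.

\section{Selection of the chords}

So far we have chosen $\sigma$ to be the chord area of a torus. We now ask which
of the many solutions of $H(z_\pm)=E_0$ can occur in the WF of an eigenstate. No
integrability is assumed.

Let $\|\psi\|=1$ and $(\hat H-E)\psi=o(\hbar)$ with real $E\to E_0$, and let
$\{H=E_0\}$ be compact and regular. Let $\sigma$ be any smooth real function on
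an open set $U$, and define $z_\pm(x)$ by (\ref{ends}). Suppose that, along a
sequence $\hbar\to0$,
\begin{equation}\label{weak}
e^{-i\sigma/\hbar}u\to A\quad\mbox{weakly in }L^2(U).
\end{equation}
Thus $Ae^{i\sigma/\hbar}$ is a WKB component of $u$. Nothing is assumed about
the rest of $u$.

Along a subsequence $\psi$ has a semiclassical measure $\mu$, which is finite,
invariant and carried by the energy surface (Zworski 2012, chapter 5). For real
test functions $f,g$ we have
$\|f\star u\star g\|_2=\|\hat f\psi\|\,\|\hat g\psi\|$. By duality and the
leading term of (\ref{star}), $e^{-i\sigma/\hbar}(f\star u\star g)$ converges
weakly to $f(z_+)g(z_-)A$. Lower semicontinuity of the norm gives
\[
\int f(z_+)^2g(z_-)^2|A|^2dx\le\int f^2d\mu\int g^2d\mu ,
\]
and hence
\begin{equation}\label{prod}
(z_+,z_-)_*\big(|A|^2dx\big)\le\mu\otimes\mu .
\end{equation}
For a small ball $V\subset U$, let $\pi$ be the image of
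$\min(1,|A|^2)\,dx|_V$ under $(z_+,z_-)$, and let $\pi_\pm$ be its marginals. By
(\ref{prod}), $\pi$ has a density with respect to a product measure. It is
therefore absolutely continuous with respect to $\pi_+\otimes\pi_-$.

We have $dz_\pm=1\mp B$ with $B=\frac12J\sigma''$. The matrix $B$ is
Hamiltonian, so its eigenspaces for $1$ and $-1$ are isotropic and have the same
dimension $k\le d$. Near a point with $k<d$ both maps $z_\pm$ have rank at least
$d+1$. Then $\pi_+\otimes\pi_-$ gives mass $O(r^{2d+2})$ to balls of radius
$r$, and so vanishes on the $2d$-dimensional manifold $(z_+,z_-)(V)$. This
forces $A=0$ almost everywhere on $V$. Thus $k=d$, that is $B^2=1$, at almost
every point where $A\ne0$. At such a point the ranges of $dz_\pm$ are
complementary Lagrangian planes.

To draw a dynamical conclusion, let $\Gamma$ be a countable union of
$d$-dimensional submanifolds of maximal $\mu$ measure. Let $\varrho$ be the
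density of the absolutely continuous part of $\mu|_\Gamma$ with respect to
$d$-dimensional area. This part is invariant, because the flow preserves $\mu$,
submanifolds and sets of zero area.

Take $V$ around a point with $k=d$. Suitable $d$ components of $z_+$ and $d$
components of $z_-$ are coordinates on $V$. Hence $\pi_+$ vanishes on sets of
zero area. Also, for fixed $z_-$ the point $z_+$ is confined to a
$d$-dimensional submanifold. By (\ref{prod}), Fubini's theorem and the
maximality of $\Gamma$, the measure $\pi_+$ is carried by $\Gamma$, and so is
dominated by the absolutely continuous part. At almost every $x\in V$ with
$A\ne0$, the tangent plane $T$ of $\Gamma$ at $z_+(x)$ is the range of $dz_+$,
which is Lagrangian.

By invariance, the flow from $z$ to $z(\tau)$ multiplies area in $T$ by
$\varrho(z)/\varrho(z(\tau))$, almost everywhere. By Poincar\'e recurrence the
exponential growth rate of this area, which exists by the theorem of Oseledets
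(1968), is zero. For $d=2$ the Lyapunov exponents are $\lambda,0,0,-\lambda$.
Suppose $\lambda>0$, and let $e$ be the contracting direction. The vectors with
nonpositive exponent form the symplectic complement of $e$. A Lagrangian plane
lies in this complement exactly when it contains $e$. Its area therefore grows
at the rate $-\lambda$ or $\lambda$, a contradiction. The same argument applies
to $z_-$.

\begin{theorem}
If (\ref{weak}) holds, then at almost every $x$ with $A(x)\ne0$
\[
H(z_\pm)=E_0,\qquad (J\sigma'')^2=4 .
\]
For $d=2$, all Lyapunov exponents at $z_\pm(x)$ vanish for almost every such $x$.
\end{theorem}

The second equation is the missing selection rule. If $A\ne0$ almost
everywhere, it holds throughout $U$, and $z_\pm$ have constant rank $d$. The two
ends of the chord then move independently on two Lagrangian submanifolds of the
energy surface, and $\sigma$ is locally their chord area, up to a constant. The
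geometry of such phases was studied by Craizer et al (2015).

\section{Harmonic oscillator}

We return to the example of VRR, $H=(p^2+q^2)/2$ with $d=1$. Let $\Lambda$ be
the unit circle and $\nu=0$. Since $I=1/2$ and $m=2$, condition (\ref{ebk})
reads $\hbar=1/(2N+1)$. With $r=|x|<1$ and $\gamma=\sqrt{1-r^2}$, the two chords
centred at $x$ have $|D|=2r\gamma$ and $\sigma=\pm(\arccos r-r\gamma)$. Thus
\[
W_{\rm sc}=\frac1{\sqrt{\pi^3\hbar\,r\gamma}}
\cos\Big(\frac{\arccos r-r\gamma}\hbar-\frac\pi4\Big),
\]
and $W_{\rm sc}=0$ for $r>1$. This is the formula of VRR, up to their overall
sign $(-1)^N$. The poles at $\gamma=0$ of their higher corrections agree with
the order $3n$ in theorem 1.

The circle is generic in our sense, although a whole family of chords has its
centre at the origin. Theorem 3 therefore applies on the entire plane. Up to
factors $N^\epsilon$, the relative error of $W_{\rm sc}$ is $N^{-1/2}$ in $L^1$
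and $N^{-1/6}$ in $L^2$, and the full series holds outside a set of area
$N^{-2/3}$. The same exponents hold for the exact eigenstates of any confining
well whose energy curve is analytic and has positive curvature.

\section{Summary and conclusion}

We have extended the phase space WKB scheme to analytic invariant tori in any
dimension. Requiring the coefficients to be periodic, with at most poles on the
caustic, determines both the WF and the energy to all orders. For every such
torus the scheme gives a global approximation in $L^2$. For generic tori we
found the optimal size of the exceptional set, the exact range $s<4$, the
optimal error exponents and the asymptotics of the fourth moment. None of these
exponents depends on the dimension. We also derived the selection rule for the
leading phase, and for two degrees of freedom we confirmed the expectation of
VRR in the form of vanishing Lyapunov exponents.

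Several limits should be stated. Theorems 1 to 3 describe exact eigenstates in
quantum integrable systems. On a Diophantine torus of a mixed system they
describe quasimodes, which need not be close to single eigenstates. Conditions
(G1) and (G2) were shown to be generic under canonical deformations, and not
within the class $T(p)+V(q)$. Theorem 4 does not assert that the Lagrangian
manifolds close up into tori. It also remains open whether the $\epsilon$ in
theorem 3 can be removed.

\section*{References}
\begin{list}{}{\leftmargin 2em \itemindent -2em \itemsep 0pt}
\item Berry M V 1977a {\it Phil. Trans. R. Soc. A} {\bf 287} 237
\item Berry M V 1977b {\it J. Phys. A: Math. Gen.} {\bf 10} 2061
\item Bierstone E and Milman P D 1988 {\it Publ. Math. IH\'ES} {\bf 67} 5
\item Cargo M, Gracia-Saz A, Littlejohn R G, Reinsch M W and Rios P de M 2005
{\it J. Phys. A: Math. Gen.} {\bf 38} 1977
\item Charbonnel A-M 1988 {\it Asymptotic Anal.} {\bf 1} 227
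\item Colin de Verdi\`ere Y 1977 {\it Invent. Math.} {\bf 43} 15
\item Craizer M, Domitrz W and Rios P de M 2015 {\it J. Math. Anal. Appl.}
{\bf 421} 1803
\item Curtright T, Fairlie D and Zachos C 1998 {\it Phys. Rev. D} {\bf 58} 025002
\item Domitrz W, Manoel M and Rios P de M 2013 {\it J. Geom. Phys.} {\bf 71} 58
\item Domitrz W and Rios P de M 2014 {\it Geom. Dedicata} {\bf 169} 361
\item Duistermaat J J 1974 {\it Commun. Pure Appl. Math.} {\bf 27} 207
\item Gowers W T 1998 {\it Geom. Funct. Anal.} {\bf 8} 529
\item Hanin B and Zelditch S 2022 {\it J. Phys. A: Math. Theor.} {\bf 55} 414003
\item H\"ormander L 1983 {\it The Analysis of Linear Partial Differential
Operators I} (Berlin: Springer)
\item Maslov V P and Fedoriuk M V 1981 {\it Semi-Classical Approximation in
Quantum Mechanics} (Dordrecht: Reidel)
\item Oseledets V I 1968 {\it Trans. Moscow Math. Soc.} {\bf 19} 197
\item Ozorio de Almeida A M and Hannay J H 1982 {\it Ann. Phys.} {\bf 138} 115
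\item Robnik M 1998 {\it Nonlinear Phenom. Complex Syst.} {\bf 1} 1
\item Tosiek J, Cordero R and Turrubiates F J 2016 {\it J. Math. Phys.} {\bf 57}
062103
\item Veble G, Robnik M and Romanovski V 2002 Semiclassical analysis of Wigner
functions, arXiv:nlin/0201005
\item V\~u Ng\d{o}c S 2000 {\it Commun. Pure Appl. Math.} {\bf 53} 143
\item Wu Z, Nguyen T X, Claeys P W and Polkovnikov A 2026 arXiv:2612.29744
\item Zworski M 2012 {\it Semiclassical Analysis} (Providence: American
Mathematical Society)
\end{list}
\end{document}
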